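\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\del}{\partial}
\DeclareMathOperator{\MC}{MC}
\DeclareMathOperator{\MH}{MH}
\DeclareMathOperator{\FV}{FV}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\id}{id}

\title{Magnitude homology, confluence of geodesics, and finiteness of weakly modular groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Weakly modular graphs include the graphs underlying CAT(0) cube complexes and systolic complexes, as well as Helly graphs. A group acting geometrically on a weakly modular graph is known to be finitely presented with at most quadratic Dehn function. We determine its higher finiteness properties: every such group is of type $F_\infty$, and its homological filling functions are polynomially bounded in all dimensions. The proof of finiteness adapts the first-gap Morse matching of Asao--Hiraoka--Kanazawa on the magnitude chain complex. We replace their girth assumption by a condition that we call confluence, under which the matching cancels everything far from the diagonal. As consequences, the Stallings--Bieri groups and $\SL_m(\Z)$ for $m\ge3$ are not weakly modular, and a group with a Cayley graph whose horofunctions are all Busemann functions is of type $F_\infty$.
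\end{abstract}

\section{Introduction}
The {\it magnitude} of a graph is a power series defined by Leinster~\cite{L19} from the distances between vertices. Hepworth--Willerton~\cite{HW17} refined it to the {\it magnitude homology} $\MH_{k,\ell}$, which is built from tuples of $k+1$ vertices of total length $\ell$. These groups measure the steps in the filtration by length of the contractible space of all tuples. A vanishing theorem for large $\ell$ therefore says that a bounded stage of the filtration is already highly connected. We use this to solve a problem in geometric group theory.

{\it Weakly modular graphs} are defined by two conditions on triangles and quadrangles (Definition~\ref{df:wm}). Chalopin--Chepoi--Hirai--Osajda~\cite{CCHO} developed them as a common framework for combinatorial nonpositive curvature. The class contains median, bridged and Helly graphs, and Haettel--Huang~\cite{HH} gave further examples coming from buildings and Artin groups. A group is called {\it weakly modular} if it acts geometrically on such a graph.

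For the three subclasses just named, one has contractible cocompact complexes and biautomatic structures (see~\cite{CCHO}, \cite{Helly}, \cite{JS}). For the whole class, it is shown in~\cite{CCHO} that the groups are finitely presented and satisfy a quadratic isoperimetric inequality. Weakly modular graphs also have the falsification by fellow traveler property of Neumann--Shapiro~\cite{NS}. Elder~\cite{El} showed that a group whose Cayley graph has this property is of type $F_3$, with at most exponential second order isoperimetric function. As far as we know, nothing was known for general weakly modular groups beyond these dimensions. In particular, it was open whether they are of type $F_\infty$, as nonpositively curved groups are expected to be. Our main result settles this.

\begin{thm}\label{thm:main}
Every weakly modular group $G$ is of type $F_\infty$. For each $n\ge1$, the filling function $\FV_G^{n+1}$ is bounded by a polynomial whose degree depends only on $n$.
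\end{thm}

Here $\FV_G^{n+1}$ measures how hard it is to fill integral $n$-cycles; see Section~\ref{ssec:fin}.

Our starting point is the work of Asao--Hiraoka--Kanazawa~\cite{AHK}. Building on Gu~\cite{Gu}, they read a tuple from the left and delete its first smooth point before the first gap. Large girth ensures that the deleted point can be recovered, and the resulting Morse matching makes magnitude homology vanish {\it near} the diagonal $k=\ell$. Our graphs are full of triangles and squares, so a gap can be filled in many ways. We choose one way by a rule that remembers the part of the tuple already read. The matching then makes magnitude homology vanish {\it far from} the diagonal, provided that geodesics with nearby starting points can be made to merge soon.

To state this, let $I(p,u)$ be the set of vertices lying on geodesics from $p$ to $u$. Let $f\colon\Z_{\ge0}\to\Z_{\ge0}$ be non-decreasing with $f(s)\ge s$. We call a graph {\it $f$-confluent} if, for all vertices $p,u,v$, there is a vertex $w$ with
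\begin{equation}\label{eq:confl}
w\in I(p,u)\cap I(p,v)\quad\text{and}\quad d(u,w)\le f(d(u,v)).
\end{equation}
A graph is {\it confluent} if it is $f$-confluent for some $f$, and {\it $\lambda$-linearly confluent} if one can take $f(s)=\lambda s$ for an integer $\lambda\ge1$. Weakly modular graphs are $1$-linearly confluent (Lemma~\ref{lem:wmconfl}).

\begin{thm}\label{thm:vanish}
Let $X$ be a locally finite $f$-confluent graph. There are numbers $c(0)\le c(1)\le\cdots$, depending only on $f$, such that
\[
\MH_{k,\ell}(X)=0\quad\text{for }\ell>c(k).
\]
If $X$ is weakly modular, then one can take $c(k)=k$, that is, $X$ is diagonal.
\end{thm}

Diagonality is known for trees and joins~\cite{HW17}, median graphs~\cite{BK}, quasi-median graphs~\cite{As26}, and pawful graphs~\cite{Gu}. The last are exactly the weakly modular graphs of diameter at most two. For finite graphs, diagonality amounts to the Koszul property of the distance algebra~\cite{IM}. It has recently been studied in~\cite{CX} and~\cite{MNST}, whose criteria may overlap with the last assertion of Theorem~\ref{thm:vanish}. For us that assertion is a tool, and our contribution lies in the general bound and in the results on groups.

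Let $N^\ell(X)$ be the simplicial set of tuples of vertices of length at most $\ell$.

\begin{thm}\label{thm:fin}
Let $X$ and $c$ be as in Theorem~\ref{thm:vanish}. Then $N^{c(n+1)}(X)$ is $n$-connected for every $n\ge1$. Hence every group acting geometrically on $X$ is of type $F_\infty$.
\end{thm}

In the weakly modular case there is an explicit resolution.

\begin{cor}\label{cor:res}
Let $G$ act geometrically on a weakly modular graph $X$, freely on its vertices. Then the groups $\Omega_k\coloneqq\MH_{k,k}(X)$ form a resolution of $\Z$ by finitely generated free $\Z G$-modules.
\end{cor}

The complex $\Omega_*$ is the path complex of Grigor'yan--Lin--Muranov--Yau~\cite{GLMY}. This identification, and the passage from diagonality to acyclicity, are due to Asao~\cite{As23}.

Webster--Winchester~\cite{WW} used a condition on triples of vertices, close to confluence, to decide when all horofunctions of a graph are Busemann functions. This gives a second application of Theorem~\ref{thm:fin}.

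\begin{cor}\label{cor:bus}
Let $G$ act geometrically on a graph $X$. If every horofunction of $X$ is a Busemann function, then $G$ is of type $F_\infty$.
\end{cor}

Next we turn to the size of fillings. The matching shortens a gap by one step at a time, which does not directly give polynomial bounds. Under linear confluence, a gap can instead be shortened by a fixed proportion at bounded cost. In the following statement, chains are integral combinations of tuples of vertices, and $\|\cdot\|$ is the sum of the absolute values of the coefficients.

\begin{thm}\label{thm:fill}
For all $n\ge1$ and $\lambda\ge1$ there are constants $A$ and $a\ge1$ with the following property. Let $X$ be a $\lambda$-linearly confluent graph and $r\ge1$ an integer. Then every $n$-cycle $z$ made of tuples of diameter at most $r$ is the boundary of a chain $y$ made of tuples of diameter at most $Ar$, with
\[
\|y\|\le A\|z\|^{a}.
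\]
\end{thm}

Theorem~\ref{thm:main} follows from Theorems~\ref{thm:fin} and~\ref{thm:fill}. It gives new obstructions to weak modularity. For $m\ge2$, let $\mathrm{SB}_m$ be the Stallings--Bieri group, the kernel of the map from a product of $m$ free groups of rank two to $\Z$ that sends every generator to $1$. It is of type $F_{m-1}$ but not of type $F_m$~\cite{Bi}. For $m\ge3$, the function $\FV^{m-1}$ of $\SL_m(\Z)$ has no polynomial bound (\cite[Chapter~10]{WP}, \cite{LY}).

\begin{cor}
The groups $\mathrm{SB}_m$ for $m\ge2$ and $\SL_m(\Z)$ for $m\ge3$ are not weakly modular.
\end{cor}

For $m\ge5$, both groups are of type $F_3$ and have quadratic Dehn function (\cite{CF},~\cite{Yo}), so those two properties could not exclude them.

Two related questions are not answered here. We do not prove that every group with the falsification by fellow traveler property is of type $F_\infty$. Nor do we obtain a single contractible cocompact complex for a weakly modular group, since the complexes of Theorem~\ref{thm:fin} grow with $n$.

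Section~\ref{sec:not} fixes notation and shows that weakly modular graphs are confluent. Section~\ref{sec:morse} constructs the matching and proves Theorems~\ref{thm:vanish} and~\ref{thm:fin} with their corollaries. Section~\ref{sec:fill} proves Theorems~\ref{thm:fill} and~\ref{thm:main}.

\section{Notations for graphs, magnitude homology, and groups}\label{sec:not}
This section collects the definitions and the standard facts that we use.

\subsection{Graphs}
Graphs are simple, undirected and connected, and may be infinite. We write $V$ for the vertex set of a graph $X$ and $d$ for its path metric, so that
\[
I(x,y)=\{w\in V\mid d(x,w)+d(w,y)=d(x,y)\}.
\]
The {\it length} of a tuple is $L(x_0,\dots,x_k)\coloneqq\sum_{i=1}^kd(x_{i-1},x_i)$, and its {\it diameter} is $\max_{i,j}d(x_i,x_j)$.

\begin{df}
A tuple $(x_0,\dots,x_k)$ is {\it straight} if its length equals $d(x_0,x_k)$. For $p\in V$, we write $u\le_pv$ if $u\in I(p,v)$. We call $u$ a {\it $p$-lower neighbor} of $v$ if $u$ is adjacent to $v$ and $u\le_pv$.
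\end{df}

The following facts are immediate from the triangle inequality. Every subtuple of a straight tuple is straight, and the diameter of a straight tuple equals its length. The relation $\le_p$ is a partial order with least element $p$, and $x_0\le_p\dots\le_px_k$ holds if and only if $(p,x_0,\dots,x_k)$ is straight. Moreover,
\begin{equation}\label{eq:straight}
u\in I(x,z)\text{ and }w\in I(u,z)\iff w\in I(x,z)\text{ and }u\in I(x,w),
\end{equation}
since both sides say that $(x,u,w,z)$ is straight.

\begin{df}[\cite{CCHO}]\label{df:wm}
A graph is {\it weakly modular} if the following hold for every vertex $p$.
\begin{itemize}
\item[(T)] Two adjacent vertices at the same distance from $p$ have a common $p$-lower neighbor.
\item[(Q)] Two distinct non-adjacent $p$-lower neighbors of a vertex have a common $p$-lower neighbor.
\end{itemize}
\end{df}

Conditions (T) and (Q) together give the following.
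\begin{itemize}
\item[(W)] Any two distinct $p$-lower neighbors of a vertex have a common $p$-lower neighbor.
\end{itemize}
The next lemma is a form of the well-known existence of equilateral quasi-medians (see~\cite{CCHO}). We give a direct proof.

\begin{lem}\label{lem:wmconfl}
A weakly modular graph is $1$-linearly confluent.
\end{lem}
\begin{proof}
Fix $p$, and omit it from the notation. We first prove a claim: if $u'\le u$ and $v$ is either $u$ or a lower neighbor of $u$, then there is $w\le v$ which is either $u'$ or a lower neighbor of $u'$.

We use induction on $d(u,u')$. If $u'=u$, take $w=v$. Otherwise, choose a lower neighbor $u_1$ of $u$ with $u'\le u_1$. If $v\in\{u,u_1\}$, take $w=u'$. In the remaining case, (W) gives a common lower neighbor $v_1$ of $v$ and $u_1$, and we apply the induction hypothesis to $u'\le u_1$ and $v_1$.

Now let $u=v_0,v_1,\dots,v_m=v$ be a geodesic. We construct vertices $w_j$ with $w_j\le u$, $w_j\le v_j$ and $d(u,w_j)\le j$, starting from $w_0=u$. For $j<m$, there is $v'\le v_{j+1}$ which is either $v_j$ or a lower neighbor of $v_j$. Indeed, if $v_j$ and $v_{j+1}$ are at different distances from $p$, take the one closer to $p$; otherwise use (T). The claim, applied to $w_j\le v_j$ and $v'$, gives $w_{j+1}$. The vertex $w_m$ satisfies~\eqref{eq:confl} with $f(s)=s$.
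\end{proof}

\subsection{Magnitude homology}
Let $\MC_{k,\ell}(X)$ be the free abelian group on the tuples $(x_0,\dots,x_k)$ of length $\ell$ with $x_{i-1}\ne x_i$ for all $i$. For $0<i<k$, the entry $x_i$ is {\it smooth} if $x_i\in I(x_{i-1},x_{i+1})$. The differential is
\[
\del(x_0,\dots,x_k)=\sum_{\substack{0<i<k\\x_i\text{ smooth}}}(-1)^i(x_0,\dots,\hat x_i,\dots,x_k),
\]
and its homology is the {\it magnitude homology} $\MH_{k,\ell}(X)$~\cite{HW17}. The graph is {\it diagonal} if $\MH_{k,\ell}(X)=0$ for $k\ne\ell$. Note that $\MC_{k,\ell}(X)=0$ for $k>\ell$.

The complex is the direct sum of the subcomplexes $\MC^x_{*,\ell}(X)$ spanned by the tuples with $x_0=x$. We denote their homology by $\MH^x_{*,\ell}(X)$. If $X$ is locally finite, each $\MC^x_{*,\ell}(X)$ has finite total rank.

Let $N^\infty(X)$ be the simplicial set whose $k$-simplices are all elements of $V^{k+1}$. Its faces delete entries and its degeneracies repeat them, and it is contractible. The tuples of length at most $\ell$ form a simplicial subset $N^\ell(X)$, with $N^{-1}(X)=\emptyset$. A face of a non-degenerate tuple has the same length exactly when the deleted entry is smooth. Passing to normalized chains, we obtain (see~\cite{As23})
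\begin{equation}\label{eq:rel}
H_k\bigl(N^\ell(X),N^{\ell-1}(X)\bigr)\cong\MH_{k,\ell}(X).
\end{equation}

\subsection{Finiteness properties}\label{ssec:fin}
An action of a group on a graph is {\it geometric} if it has finite vertex stabilizers and finitely many orbits of vertices and edges. The graph is then locally finite. A group is {\it of type $F_n$} if it has a classifying space with finite $n$-skeleton. It is {\it of type $F_\infty$} if this holds for every $n$, or equivalently if it has a classifying space with finitely many cells in each dimension.

\begin{thm}[\cite{Br87}]\label{thm:brown}
Let $n\ge1$. Suppose that $G$ acts on an $n$-connected CW complex by permuting its cells, with finite cell stabilizers and finitely many orbits of cells. Then $G$ is of type $F_{n+1}$.
\end{thm}

Let $G$ be of type $F_\infty$, and let $Y$ be the universal cover of a classifying space with finitely many cells in each dimension. For $n\ge1$, the {\it filling function} is
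\[
\FV_G^{n+1}(m)\coloneqq\sup_{z}\ \min\{\|y\|\mid y\in C_{n+1}(Y),\ \del y=z\},
\]
where $z$ runs over the integral cellular $n$-cycles with $\|z\|\le m$. Our bounds hold for every choice of $Y$. See~\cite{ABDY} for the comparison with the homotopical Dehn functions.

\section{Confluence and magnitude homology}\label{sec:morse}
Throughout this section, $X$ is locally finite and $f$-confluent. After recalling algebraic Morse theory in Section~\ref{ssec:amt}, we describe the tuples that will remain unmatched in Section~\ref{ssec:adm} and construct the matching in Section~\ref{ssec:match}. Sections~\ref{ssec:conn} and~\ref{ssec:bus} contain the applications to groups.

\subsection{Algebraic Morse theory}\label{ssec:amt}
Let $C_*$ be a chain complex of free abelian groups of finite total rank, with a fixed basis. A {\it matching} is a family of pairwise disjoint pairs $(\tau,\tau^+)$ of basis elements such that $\tau$ has coefficient $\pm1$ in $\del\tau^+$. We call $\tau$ the {\it lower} and $\tau^+$ the {\it upper} member of the pair. The matching is a {\it Morse matching} if there is no sequence of lower members $\tau_0,\tau_1,\dots,\tau_q=\tau_0$ with $q\ge1$ in which, for each $j<q$, the element $\tau_{j+1}$ differs from $\tau_j$ and occurs in $\del\tau_j^+$.

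\begin{thm}[\cite{Sk}]\label{thm:morse}
Given a Morse matching, $C_*$ is chain homotopy equivalent to a complex whose basis in each degree is the set of unmatched basis elements of that degree.
\end{thm}

\subsection{Admissible tuples}\label{ssec:adm}
The recursion below follows the pattern of Anick's resolution~\cite{An}. In ring theory it corresponds to taking successive colon ideals, as for strongly Koszul algebras~\cite{HHR} and Koszul filtrations~\cite{Pi}. For posets it corresponds to recursive atom orderings~\cite{BW}.

Fix a total order $\prec$ on $V$. We define the {\it admissible} tuples recursively. Each admissible tuple $\alpha$ with last entry $x$ comes with a set $U(\alpha)\subset V\setminus\{x\}$ that is upward closed for $\le_x$. Given this set, we put
\begin{align*}
M(\alpha)&\coloneqq\text{the set of $\le_x$-minimal elements of }U(\alpha),\\
g_\alpha(z)&\coloneqq\text{the $\prec$-least element of }M(\alpha)\cap I(x,z)\qquad(z\in U(\alpha)).
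\end{align*}
The set $M(\alpha)\cap I(x,z)$ is finite and non-empty, so $g_\alpha$ is well defined.

\begin{df}\label{df:adm}
Every tuple $(x)$ is admissible, and $U((x))\coloneqq V\setminus\{x\}$. The tuple $\alpha u$ obtained by appending a vertex $u$ to $\alpha$ is admissible if $\alpha$ is admissible and $u\in M(\alpha)$. In that case,
\[
U(\alpha u)\coloneqq V\setminus\{z\in U(\alpha)\mid g_\alpha(z)=u\}.
\]
\end{df}

If $u\in I(x,z)$, then $z\in U(\alpha)$ because $U(\alpha)$ is upward closed. Hence a vertex $z$ belongs to $U(\alpha u)$ if and only if one of the following holds:
\begin{itemize}
\item[(i)] $u\notin I(x,z)$;
\item[(ii)] $u\in I(x,z)$, and there is $u'\in M(\alpha)\cap I(x,z)$ with $u'\prec u$.
\end{itemize}
The next lemma shows that the recursion can be continued.

\begin{lem}
The set $U(\alpha u)$ does not contain $u$ and is upward closed for $\le_u$.
\end{lem}
\begin{proof}
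The first assertion holds because $g_\alpha(u)=u$. Let $w\in U(\alpha u)$ and $w\in I(u,z)$. If $u\notin I(x,z)$, then $z$ satisfies (i). Otherwise,~\eqref{eq:straight} gives $u\in I(x,w)$ and $w\in I(x,z)$. Then $w$ satisfies (ii) with some $u'$. Since $u'\in I(x,w)\subset I(x,z)$, so does $z$.
\end{proof}

Put $\rho_0\coloneqq1$ and $\rho_{i+1}\coloneqq f(2\rho_i)$. If $X$ is weakly modular, put instead $\rho_i\coloneqq1$ for all $i$. In both cases, set
\[
c(k)\coloneqq\rho_0+\dots+\rho_{k-1}.
\]

\begin{lem}\label{lem:bound}
If $(x_0,\dots,x_i)$ is admissible, then every element of $M((x_0,\dots,x_i))$ is within distance $\rho_i$ of $x_i$. Consequently, an admissible tuple $(x_0,\dots,x_k)$ has length at most $c(k)$.
\end{lem}
\begin{proof}
The set $M((x_0))$ consists of the neighbors of $x_0$. Suppose that the assertion holds for $\alpha=(x_0,\dots,x_i)$, and write $x=x_i$. Let $u\in M(\alpha)$ and $z\in M(\alpha u)$. It suffices to find
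\[
w\in U(\alpha u)\cap I(u,z)\quad\text{with}\quad d(u,w)\le\rho_{i+1},
\]
since the minimality of $z$ then forces $w=z$.

Suppose that $z$ satisfies (i). Confluence, with base point $z$, gives $w\in I(z,u)\cap I(z,x)$ such that $d(u,w)\le f(\rho_i)\le\rho_{i+1}$. In the weakly modular case, Lemma~\ref{lem:wmconfl} gives $d(u,w)\le1$. Since $I(x,w)\subset I(x,z)$, we have $u\notin I(x,w)$. Thus $w$ satisfies (i).

Suppose that $z$ satisfies (ii) with $u'$. Since $d(u,u')\le2\rho_i$, confluence gives $w\in I(z,u)\cap I(z,u')$ such that $d(u,w)\le f(2\rho_i)$. In the weakly modular case, $u$ and $u'$ are distinct $z$-lower neighbors of $x$, so (W) gives such a vertex $w$ with $d(u,w)=1$. By~\eqref{eq:straight}, both $u$ and $u'$ lie in $I(x,w)$. Thus $w$ satisfies (ii).
\end{proof}

\subsection{Construction of the matching}\label{ssec:match}
Fix $x_0\in V$ and $\ell\ge0$. Let $\tau=(x_0,\dots,x_k)$ be a generator of $\MC^{x_0}_{k,\ell}(X)$ that is not admissible, and let $\alpha=(x_0,\dots,x_i)$ be its longest admissible initial segment. Then $i<k$ and $x_{i+1}\notin M(\alpha)$. There are two cases.

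If $x_{i+1}\in U(\alpha)$, we call $\tau$ {\it lower}. The vertex $u\coloneqq g_\alpha(x_{i+1})$ lies in $I(x_i,x_{i+1})$ and differs from $x_i$ and $x_{i+1}$. We fill the gap with it, and put
\[
\tau^+\coloneqq(x_0,\dots,x_i,u,x_{i+1},\dots,x_k).
\]
This is a generator of the same length.

If $x_{i+1}\notin U(\alpha)$, we call $\tau$ {\it upper}. Then $i\ge1$, because $x_1\ne x_0$. Write $\alpha=\alpha'x_i$. By Definition~\ref{df:adm}, we have $x_{i+1}\in U(\alpha')$ and $g_{\alpha'}(x_{i+1})=x_i$. In particular $x_i$ is smooth, and we put
\[
\tau^-\coloneqq(x_0,\dots,\hat x_i,\dots,x_k).
\]

\begin{lem}\label{lem:match}
The pairs $(\tau,\tau^+)$ with $\tau$ lower form a matching. The unmatched generators are exactly the admissible ones.
\end{lem}
\begin{proof}
Let $\tau$ be lower. The tuple $\alpha u$ is admissible, and $x_{i+1}\notin U(\alpha u)$. Hence $\alpha u$ is the longest admissible initial segment of $\tau^+$. It follows that $\tau^+$ is upper and $(\tau^+)^-=\tau$.

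Let $\tau$ be upper. The vertex $x_{i+1}\in U(\alpha')$ is not minimal in $U(\alpha')$, since it lies strictly above $x_i$. Hence $\alpha'$ is the longest admissible initial segment of $\tau^-$. It follows that $\tau^-$ is lower and $(\tau^-)^+=\tau$.

Finally, consecutive entries of a generator are distinct, so deleting entries at different positions gives different tuples. Therefore $\tau$ has coefficient $\pm1$ in $\del\tau^+$.
\end{proof}

\begin{eg}
In a tree, case (ii) never occurs, and $M((x_0,\dots,x_i))=\{x_{i-1}\}$ for $i\ge1$. The admissible tuples are those of the form $(x,y,x,y,\dots)$ with $x$ and $y$ adjacent. The map $\tau\mapsto\tau^-$ is then the deletion rule of~\cite{AHK}.
\end{eg}

In~\cite{AHK}, cycles are excluded because the first gap moves in only one direction. Here it can move in both directions, but whenever it moves toward the start, an earlier choice decreases.

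\begin{lem}\label{lem:acyclic}
The matching of Lemma~\ref{lem:match} is a Morse matching.
\end{lem}
\begin{proof}
For a lower generator $\tau$, let $s(\tau)$ be the longest admissible initial segment of $\tau^+$. In the notation above, $s(\tau)=\alpha u$. Order finite tuples lexicographically by $\prec$, treating the end of a tuple as larger than every vertex. This is a total order in which a proper extension of a tuple is smaller than the tuple. It suffices to show that $s(\tau')<s(\tau)$ whenever $\tau'\ne\tau$ is lower and occurs in $\del\tau^+$.

Write $\tau^+=(y_0,\dots,y_{k+1})$ and $s(\tau)=(y_0,\dots,y_m)$. Then $\tau$ is obtained by deleting $y_m$, and $\tau'$ is obtained by deleting a smooth entry $y_j$ with $j\ne m$.

If $j>m$, then $\tau'$ begins with the admissible tuple $s(\tau)$. Hence $s(\tau')$ is a proper extension of $s(\tau)$.

If $j<m$, put $\gamma\coloneqq(y_0,\dots,y_{j-1})$. Since $\gamma y_jy_{j+1}$ is admissible, we have $y_{j+1}\in U(\gamma y_j)$. Since $y_j$ is smooth, $y_{j+1}$ satisfies (ii) rather than (i). Thus
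\[
y_{j+1}\in U(\gamma)\setminus M(\gamma)\quad\text{and}\quad g_\gamma(y_{j+1})\prec y_j.
\]
So $s(\tau')$ is $\gamma$ followed by $g_\gamma(y_{j+1})$, whereas $s(\tau)$ begins with $\gamma y_j$.

In both cases, $s(\tau')<s(\tau)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vanish}]
Apply Theorem~\ref{thm:morse} to each complex $\MC^{x_0}_{*,\ell}(X)$, using Lemmas~\ref{lem:match} and~\ref{lem:acyclic}. By Lemma~\ref{lem:bound}, there is no unmatched generator in degree $k$ when $\ell>c(k)$. In the weakly modular case, $c(k)=k$ by definition.
\end{proof}

\subsection{Connectivity of the length filtration}\label{ssec:conn}
We write $N^\ell$ for $N^\ell(X)$. The fundamental group has to be treated separately from homology.

\begin{lem}\label{lem:pi1}
If $\ell\ge c(2)=1+\rho_1$, then $N^\ell$ is simply connected.
\end{lem}
\begin{proof}
A path in $X$ from $x$ to $y$ with at most $\ell$ edges spans a simplex of $N^\ell$. It is therefore homotopic, relative to its endpoints, to the $1$-simplex $(x,y)$. This has two consequences. First, two paths with the same endpoints and at most $\ell$ edges each are homotopic. Second, since $\ell\ge2$, the $1$-simplices $(x,y)$ and $(y,x)$ of an edge are inverse to each other, so every loop based at a vertex is homotopic to a closed path in $X$.

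Fix $p\in V$. We show by induction on $d(p,v)$ that any two geodesics from $p$ to $v$ are homotopic. Let $u$ and $u'$ be their penultimate vertices. If $u=u'$, the induction hypothesis applies. Otherwise, confluence, or (W) in the weakly modular case, gives $w\in I(p,u)\cap I(p,u')$ with $d(u,w)=d(u',w)\le\rho_1$. By the induction hypothesis, we may assume that the two geodesics agree from $p$ to $w$. Their remaining parts have at most $\rho_1+1$ edges, so they are homotopic.

Let $[v]$ denote the homotopy class of the geodesics from $p$ to $v$. For an edge $uv$, choose $w\in I(p,u)\cap I(p,v)$ with $d(u,w)\le\rho_1$. A geodesic from $w$ to $u$ followed by the edge $uv$ is homotopic to a geodesic from $w$ to $v$, since both have at most $\rho_1+1$ edges. Hence $[u]$ followed by $uv$ equals $[v]$. It follows that every closed path at $p$ is null-homotopic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fin}]
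Let $\ell=c(n+1)$. By~\eqref{eq:rel} and Theorem~\ref{thm:vanish}, we have $H_k(N^{j},N^{j-1})=0$ for all $j>\ell$ and $k\le n+1$. Hence $H_k(N^\infty,N^\ell)=0$ for $k\le n+1$. Since $N^\infty$ is contractible, the reduced homology of $N^\ell$ vanishes in degrees at most $n$. By Lemma~\ref{lem:pi1} and the Hurewicz theorem, $N^\ell$ is $n$-connected.

Let $G$ act geometrically on $X$. The cells of the realization of $N^\ell$ are the non-degenerate tuples of length at most $\ell$. Only finitely many of them start at a given vertex, so they form finitely many orbits. Their stabilizers are finite. By Theorem~\ref{thm:brown}, $G$ is of type $F_{n+1}$ for every $n$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:res}]
By~\eqref{eq:rel} and Theorem~\ref{thm:vanish}, the homology of $(N^k,N^{k-1})$ is concentrated in degree $k$, where it equals $\Omega_k$. As for cellular homology, the connecting maps make $\Omega_*$ a complex of $\Z G$-modules that computes the homology of $N^\infty$. Thus $\Omega_*$ is a resolution of $\Z$.

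We have $\Omega_k=\bigoplus_{x\in V}\MH^x_{k,k}(X)$. Each summand is a subgroup of $\MC^x_{k,k}(X)$, so it is free abelian of finite rank. The group $G$ permutes the summands freely, with finitely many orbits. Hence $\Omega_k$ is a finitely generated free $\Z G$-module.
\end{proof}

\subsection{A criterion for confluence}\label{ssec:bus}
In this subsection, $X$ is not assumed to be confluent. Fix a vertex $o$. A {\it horofunction} is a pointwise limit of functions $d(p_j,\cdot)-d(p_j,o)$, where the vertices $p_j$ are distinct. It is a {\it Busemann function} if the $p_j$ can be chosen to be the successive vertices of a geodesic ray. The first half of the following argument is in the spirit of~\cite{WW}.

\begin{proof}[Proof of Corollary~\ref{cor:bus}]
For $u,v\in V$, let $R(u,v)$ be the set of vertices $w$ such that $I(w,u)\cap I(w,v)=\{w\}$. We claim that this set is finite.

Otherwise, since $X$ is locally finite, some sequence of distinct vertices $w_j\in R(u,v)$ defines a horofunction $h$. By assumption, $h$ is also defined by a geodesic ray $(\gamma_t)_{t\ge0}$. For each $x$, the integers $d(\gamma_t,x)-t$ are non-increasing and bounded below, so they are eventually equal to some $b(x)$. Then $h=b-b(o)$ and $b(\gamma_t)=-t$. Hence we can fix $t$ such that
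\[
h(x)-h(\gamma_t)=d(x,\gamma_t)\quad\text{for }x\in\{u,v\}.
\]
For all large $j$, the left-hand side equals $d(w_j,x)-d(w_j,\gamma_t)$. Thus $\gamma_t\in I(w_j,u)\cap I(w_j,v)$, and so $w_j=\gamma_t$ for all large $j$. This contradiction proves the claim.

Given $p,u,v$, choose $w\in I(p,u)\cap I(p,v)$ as far from $p$ as possible. By~\eqref{eq:straight}, $w\in R(u,v)$. For each $s$, there are finitely many $G$-orbits of pairs $(u,v)$ with $d(u,v)\le s$. So $d(u,w)$ is bounded in terms of $d(u,v)$. Therefore $X$ is confluent, and Theorem~\ref{thm:fin} applies.
\end{proof}

\section{Filling properties of linearly confluent graphs}\label{sec:fill}
In this section, $X$ is $\lambda$-linearly confluent and need not be locally finite. We first push cycles toward a base point, and then use this to subdivide straight tuples. The principle that a subdivision of bounded complexity at every scale yields polynomial fillings is known from work on asymptotic cones; see Riley~\cite{Ri}.

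Let $T_k$ be the free abelian group on $V^{k+1}$, with repetitions allowed, and let $T_{-1}=\Z$ be generated by the empty tuple. From now on, $\del$ denotes the full simplicial differential of this augmented complex, and cycles are taken with respect to it. For a vertex $w$, put $w*(x_0,\dots,x_k)\coloneqq(w,x_0,\dots,x_k)$, and extend linearly. Then
\begin{equation}\label{eq:cone}
\del(w*z)=z-w*\del z.
\end{equation}
A chain has {\it mesh} at most $t$ if all tuples occurring in it have diameter at most $t$. A tuple $(x_0,\dots,x_k)$ is {\it $p$-increasing} if $x_0\le_p\dots\le_px_k$. Such a tuple is straight.

\subsection{Pushing cycles toward a base point}

\begin{lem}\label{lem:meet}
Let $p,x\in V$, and let $u_0,\dots,u_k$ be within distance $s$ of $x$. Then there is a vertex $w$ with $w\le_pu_i$ for all $i$ and $d(x,w)\le(2\lambda+1)^ks$.
\end{lem}
\begin{proof}
For $k=0$, take $w=u_0$. Let $w'$ be a solution for $u_0,\dots,u_{k-1}$, and put $s'=(2\lambda+1)^{k-1}s$. Then $d(w',u_k)\le2s'$. By~\eqref{eq:confl}, there is $w$ below both $w'$ and $u_k$ with $d(w',w)\le2\lambda s'$. Hence $d(x,w)\le(2\lambda+1)s'$.
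\end{proof}

\begin{lem}\label{lem:push}
For each $n\ge0$ there is $B=B(n,\lambda)\ge1$ with the following property. Let $p\in V$, and let $t\ge1$ be an integer. On chains of degree at most $n$ and mesh at most $t$, there are linear maps $\beta$ and $h$, of degrees $0$ and $1$, such that
\[
\del\beta=\beta\del,\qquad\del h+h\del=\id-\beta,
\]
and the following hold for every non-empty tuple $\sigma$ in their domain.
\begin{enumerate}
\item The chains $\beta\sigma$ and $h\sigma$ have norm at most $B$ and mesh at most $Bt$.
\item Every vertex occurring in $\beta\sigma$ or $h\sigma$ lies in $I(p,x)$ for some entry $x$ of $\sigma$.
\item If all entries of $\sigma$ are within distance $D$ of $p$, then all vertices occurring in $\beta\sigma$ are within distance $\max\{0,D-t\}$ of $p$.
\item The tuples in $\beta\sigma$ are $p$-increasing. If $\sigma$ is $p$-increasing, so are the tuples in $h\sigma$.
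\end{enumerate}
\end{lem}
\begin{proof}
We choose a vertex $w_\sigma$ for each tuple $\sigma=(x_0,\dots,x_k)$ of diameter at most $t$, by induction on $k\le n$. It will be within distance $b_kt$ of every entry of $\sigma$, where
\[
b_0=1,\qquad b_k=(2\lambda+1)^k(b_{k-1}+1)+1.
\]
For $k=0$, take $w_\sigma\in I(p,x_0)$ at distance $\min\{t,d(p,x_0)\}$ from $x_0$. For $k\ge1$, the vertices chosen for the $k+1$ faces of codimension one are within distance $(b_{k-1}+1)t$ of $x_0$. Let $w_\sigma$ be a common $\le_p$-lower bound for them given by Lemma~\ref{lem:meet}. By construction, $w_\sigma\le_pw_\tau$ for every non-empty face $\tau$ of $\sigma$, and $w_\sigma\le_px_i$ for all $i$.

In degree $-1$, put $\beta=\id$ and $h=0$. In higher degrees, define
\[
\beta\sigma\coloneqq w_\sigma*\beta\del\sigma,\qquad
h\sigma\coloneqq w_\sigma*(\sigma-\beta\sigma-h\del\sigma).
\]
By induction, $\beta\del\sigma$ is a cycle, so~\eqref{eq:cone} gives $\del\beta\sigma=\beta\del\sigma$. Again by induction,
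\[
\del(\sigma-\beta\sigma-h\del\sigma)=\del\sigma-\beta\del\sigma-(\del\sigma-\beta\del\sigma)=0.
\]
So~\eqref{eq:cone} gives $\del h\sigma=\sigma-\beta\sigma-h\del\sigma$.

The recursion bounds the norms of $\beta\sigma$ and $h\sigma$ in terms of $k$ alone. Every vertex occurring in $\beta\sigma$ is $w_\tau$ for a face $\tau$ of $\sigma$. Every vertex occurring in $h\sigma$ is of this form or is an entry of $\sigma$. All these vertices are within distance $(b_n+1)t$ of $x_0$, which proves (1) for a suitable $B$. Since $w_\tau\le_pw_{(x)}\le_px$ for each entry $x$ of $\tau$, we obtain (2) and (3). Finally, $w_\sigma$ lies below every vertex occurring in $\beta\sigma$ or $h\sigma$, so (4) follows by induction.
\end{proof}

In particular, if $z$ is an $n$-cycle of mesh at most $t$, then $\beta z$ is a cycle and
\begin{equation}\label{eq:fill}
z=\del(hz+p*\beta z).
\end{equation}

\subsection{Subdivision of straight tuples}
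Let $S_{\le n}(D)$ be the subcomplex of $T_*$ spanned by the empty tuple and the straight tuples of degree at most $n$ and diameter at most $D$. We say that a tuple $(y_0,\dots,y_m)$ is {\it carried by} a straight tuple $\sigma=(x_0,\dots,x_k)$ if
\[
(x_0,y_0,\dots,y_m,x_k)\text{ is straight.}
\]
This relation is transitive, and $\sigma$ carries its non-empty faces. A chain map $\Phi$ defined on $S_{\le n}(D)$ is {\it internal} if it is the identity in degree $-1$ and every tuple in $\Phi\sigma$ is carried by $\sigma$, for all non-empty $\sigma$. A composition of internal maps is internal.

\begin{prop}\label{prop:subdiv}
Let $n\ge0$ and $0<\theta<1$. There are constants $0<\eps\le\theta$, $K\ge1$ and $D_0\ge1$, depending only on $n$, $\theta$ and $\lambda$, with the following property. For every real number $D\ge D_0$ there is an internal chain map
\[
\Phi_D\colon S_{\le n}(D)\longrightarrow S_{\le n}(\theta D)
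\]
that fixes all tuples of diameter at most $\eps D$ and satisfies $\|\Phi_D\sigma\|\le K$ for every tuple $\sigma$.
\end{prop}
\begin{proof}
For a given $n$, it suffices to treat a single value $\theta_0<1$. Indeed, for any $\theta$, choose $j\ge1$ with $\theta_0^j\le\theta$. Then the composition
\[
\Phi_{\theta_0^{j-1}D}\circ\dots\circ\Phi_{\theta_0D}\circ\Phi_D
\]
has the required properties, with constants $\eps\theta_0^{j-1}$, $K^j$ and $D_0\theta_0^{1-j}$.

We use induction on $n$. For $n=0$, take the identity. Suppose that the statement holds for $n$ and all $\theta$. Let $B$ be the constant of Lemma~\ref{lem:push} for $n$, and put $\eta\coloneqq1/(4B)$. Take $\eps$, $K$ and $D_0$ for the pair $(n,\eta)$. For $D\ge\max\{D_0,1/\eta\}$, let
\[
\Phi\colon S_{\le n}(D)\longrightarrow S_{\le n}(\eta D)
\]
be the corresponding map. We extend it to degree $n+1$, with values of mesh at most $(1-\eta)D$.

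Let $\sigma=(x_0,\dots,x_{n+1})$ be straight of diameter at most $D$. If its diameter is at most $\eps D$, then $\Phi$ fixes its faces, and we put $\Phi\sigma\coloneqq\sigma$.

Otherwise, put $p\coloneqq x_0$ and $z\coloneqq\Phi\del\sigma$. This is an $n$-cycle of mesh at most $\eta D$, and $\|z\|\le(n+2)K$. Its tuples are carried by $\sigma$. In other words, they are $p$-increasing and their entries lie in $I(p,x_{n+1})$. Apply Lemma~\ref{lem:push} with $t\coloneqq\lceil\eta D\rceil\le2\eta D$, and put
\[
\Phi\sigma\coloneqq hz+p*\beta z.
\]
By~\eqref{eq:fill}, we have $\del\Phi\sigma=\Phi\del\sigma$. By parts (2) and (4) of Lemma~\ref{lem:push}, the tuples in $\Phi\sigma$ are $p$-increasing with entries in $I(p,x_{n+1})$. So they are straight and carried by $\sigma$.

By part (1), we have $\|\Phi\sigma\|\le2B(n+2)K$, and $hz$ has mesh at most $Bt\le D/2$. The tuples in $p*\beta z$ are straight and start at $p$, so by part (3) they have diameter at most $\max\{0,D-t\}\le(1-\eta)D$. Since $\eta\le1/4$, the extended map takes values in $S_{\le n+1}((1-\eta)D)$. This proves the statement for $n+1$ and $\theta_0=1-\eta$.
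\end{proof}

\subsection{Polynomial bounds}

\begin{proof}[Proof of Theorem~\ref{thm:fill}]
Consider the equivalence relation on the tuples occurring in $z$ that is generated by sharing a vertex. Since $n\ge1$, the part of $z$ supported on each class is a cycle. As we seek an exponent $a\ge1$, we may treat these parts separately. So assume that there is only one class, and let $p$ be a vertex occurring in $z$. Then all vertices of $z$ are within distance $r\|z\|$ of $p$.

Apply Lemma~\ref{lem:push} with $t=r$, and put $y_0\coloneqq p*\beta z$. Then
\[
z=\del hz+\beta z,\qquad\del y_0=\beta z,\qquad y_0\in S_{\le n+1}(r\|z\|).
\]
The chains $hz$ and $\beta z$ have mesh at most $Br$ and norm at most $B\|z\|$.

Take $\eps$, $K$ and $D_0$ from Proposition~\ref{prop:subdiv} for the pair $(n+1,1/2)$. Put
\[
R\coloneqq r\max\{D_0,B/\eps\},\qquad j\coloneqq\lceil\log_2\|z\|\rceil.
\]
Then $y_0\in S_{\le n+1}(2^jR)$. Define
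\[
y_1\coloneqq\Phi_{2R}\circ\Phi_{4R}\circ\dots\circ\Phi_{2^jR}(y_0),
\]
where $y_1=y_0$ if $j=0$. Each of these maps fixes $\beta z$, because $Br\le\eps R$. Hence $\del y_1=\beta z$. The chain $y_1$ has mesh at most $R$, and
\[
\|y_1\|\le K^jB\|z\|\le BK\|z\|^{1+\log_2K}.
\]
Thus $y\coloneqq hz+y_1$ has the required properties, with $a=1+\log_2K$ and $A=\max\{D_0,B/\eps,2BK\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $G$ act geometrically on a weakly modular graph $X$. By Lemma~\ref{lem:wmconfl} and Theorem~\ref{thm:fin}, $G$ is of type $F_\infty$. Fix $n\ge1$, and let $a$ be the exponent of Theorem~\ref{thm:fill} for $\lambda=1$. We transfer that theorem first to $G$ and then to the complex $Y$ of Section~\ref{ssec:fin}.

Give $G$ a word metric, and let $T_*(G)$ be the complex of tuples of elements of $G$. An orbit map $\iota\colon G\to V$ is a quasi-isometry. Let $\pi\colon V\to G$ be a quasi-inverse, and write $g'=\pi\iota(g)$. The prism operator
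\[
P(g_0,\dots,g_k)\coloneqq\sum_{i=0}^k(-1)^i(g_0,\dots,g_i,g_i',\dots,g_k')
\]
satisfies $\del P+P\del=\pi_*\iota_*-\id$, and it increases the mesh by a bounded amount. Let $\zeta\in T_n(G)$ be a cycle of mesh at most $r$. Fill $\iota_*\zeta$ by a chain $y$ as in Theorem~\ref{thm:fill}. Then $\zeta=\del(\pi_*y-P\zeta)$. So for every $r$ there are constants $r'$ and $A'$ such that each such $\zeta$ bounds a chain of mesh at most $r'$ and norm at most $A'\|\zeta\|^a$.

In non-negative degrees, both $C_*(Y)$ and $T_*(G)$ are free resolutions of $\Z$ over $\Z G$. Choose equivariant chain maps
\[
\varphi\colon C_*(Y)\to T_*(G),\qquad\psi\colon T_*(G)\to C_*(Y),
\]
and an equivariant homotopy $Q$ with $\del Q+Q\del=\id-\psi\varphi$. There are finitely many orbits of $n$-cells in $Y$. Hence $\varphi$ and $Q$ increase norms on $C_n(Y)$ by at most a constant factor, and all chains in $\varphi(C_n(Y))$ have mesh at most some $r$. There are also finitely many orbits of tuples in $G^{n+2}$ of diameter at most $r'$. Hence $\psi$ increases the norms of $(n+1)$-chains of mesh at most $r'$ by at most a constant factor.

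Given an $n$-cycle $z$ in $Y$, fill $\varphi z$ by a chain $y'$ as above. Then
\[
z=\del(\psi y'+Qz),
\]
and the norm of this filling is at most a constant multiple of $\|z\|^a$. The exponent $a$ depends only on $n$, as required.
\end{proof}

\end{document}
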